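\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}

\title{Optimal bounds and an exact criterion for superconvergence\\ of sums of free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Kargin's bound on the support of a sum of free random variables with the best constant and without its hypothesis. Assuming only finite variances, we then locate the whole support, outliers included, with an error of optimal order. Finally, we give a necessary and sufficient condition for the convergence of supports in an arbitrary infinitesimal array.
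\end{abstract}

\section{Introduction}

In the free central limit theorem for uniformly bounded summands, the supports of the normalized sums converge to the support of the semicircle law. This phenomenon, which has no classical counterpart, is part of the superconvergence discovered by Bercovici and Voiculescu \cite{BV95}. Kargin \cite{Kargin} made it quantitative. Let $S$ be a sum of centered free variables $X_i$, let $v$ be its variance, and put $T=\sum\|X_i\|^3$. He showed that if $T/v^{3/2}$ stays below $2^{-12}$, then
\begin{equation}\label{kargin}
\|S\|<2\sqrt v+c\,T/v
\end{equation}
with an absolute constant $c$, for which he gives the value $5$. He also observed that his condition is not necessary for superconvergence.

In this paper we show that \eqref{kargin} always holds, with $c=1/4$, and that this constant is the best possible. However, $T$ is not the quantity that governs the problem, and we go on to replace it by moments. Suppose that $v=1$. Our central result says that the support of $S$ is close, in the Hausdorff distance, to the union of $[-2,2]$ and the points $t+1/t$, where $t$ runs over the spectra of the summands and $|t|>1$. The error is bounded in terms of a truncated Lyapunov fraction $\lambda$. Its order is $\lambda$, $\lambda^{2/3}$ or $\lambda^{1/2}$ according as $\max\|X_i\|$ is below, at or above $1$, and the bound is of optimal order throughout this transition. Below the transition we also find the exact rate for each individual sum. Lastly, we determine when the supports converge for an infinitesimal array with any compactly supported limit law.

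Several earlier results are related to ours. Voiculescu's inequality $\|S\|\le2\sqrt v+\max\|X_i\|$ (see \cite{V86,Junge}) needs no hypothesis, but it gives superconvergence only if $\max\|X_i\|=o(\sqrt v)$. Neufeld \cite{Neufeld} refined Kargin's method and obtained the rate $1/n$ for randomly weighted sums of bounded identically distributed variables. Both results bound the support from the outside only. Maejima and Sakuma \cite{MS} recently proved that the Kolmogorov distance to the semicircle law is $O(\lambda)$. This controls the amount of mass outside $[-2,2]$, but not its position. Bercovici, Ho, Wang and Zhong \cite{BHWZ} proved convergence of densities for general arrays at points where the limit density is positive, whereas we are mainly concerned with the points outside the limiting support. Exact but implicit descriptions of the support of a free convolution are due to Lehner \cite{Lehner} and to Belinschi, Bercovici and Ho \cite{BBH}, and we use ideas from both papers.

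The map $t\mapsto t+1/t$ is familiar from random matrix theory, where it gives the outlier created by a spike $t$ added to a Wigner matrix \cite{Peche}. Belinschi, Bercovici, Capitaine and F\'evrier \cite{BBCF} showed that in unitarily invariant models outliers are located by subordination functions. Our results follow the same pattern, with the rare large values of the summands acting as spikes. The setting is different: there is no matrix dimension, the number of summands is unlimited, and the large values have positive mass, which is what produces the three rates.

Section~\ref{s2} states the results and Section~\ref{s3} collects the tools. Sections~\ref{s4}--\ref{s7} contain the proofs.

\section{Main theorems}\label{s2}

Let $X_1,\dots,X_k$ be free self-adjoint random variables, not necessarily bounded, with distributions $\mu_1,\dots,\mu_k$. Their sum $S$ has distribution $\mu=\mu_1\boxplus\dots\boxplus\mu_k$. The norm of a variable means the largest modulus of a point in the support of its distribution. In Theorems~\ref{t1}--\ref{t3} we assume that $EX_i=0$ and $\sigma_i^2=EX_i^2<\infty$, and we write
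\[
v=\sum\sigma_i^2>0,\qquad L=\max\|X_i\|,\qquad T=\sum\|X_i\|^3,\qquad \beta=\sum E|X_i|^3 .
\]
Note that $\beta\le\min(T,Lv)$. The Hausdorff distance between closed sets is denoted by $d_H$.

\begin{theorem}\label{t1}
Suppose that the $X_i$ are bounded.

\textup{(i)} The support of $\mu$ is contained in
\[
\Bigl(-2\sqrt v-\frac{T}{4v},\ 2\sqrt v+\frac{T}{4v}\Bigr).
\]
The constant $1/4$ cannot be decreased, even for identically distributed summands with $T/v^{3/2}\to0$.

\textup{(ii)} We have
\[
\|S\|\le\min_{w>L}\Bigl\{w+\frac vw+\frac{\beta}{w(w-L)}\Bigr\}.
\]
For all $v,L>0$ and $0<\beta\le Lv$, there is a sequence of sums with these values of $v$ and $L$, and with $\beta_n\to\beta$, whose norms tend to the right-hand side.
\end{theorem}

\begin{remark}
At the extreme value $\beta=Lv$, the minimum in (ii) equals $2\sqrt v+L$, which is Voiculescu's bound. For $\beta<Lv$ it is strictly smaller. If $L<\sqrt v$, the choice $w=\sqrt v$ gives $\|S\|\le2\sqrt v+\beta/(v-L\sqrt v)$.
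\end{remark}

To describe the whole support we normalize the variance.

\begin{definition}
Let $v=1$, $J(t)=t+1/t$ and $\Sigma=\bigcup_i\supp\mu_i$. Define
\[
\Gamma=[-2,2]\cup\{J(t):t\in\Sigma,\ |t|>1\},\qquad
\lambda=\sum_iE\bigl[X_i^2\min(1,|X_i|)\bigr],
\]
and
\[
\psi(\lambda,L)=
\begin{cases}
\dfrac{\lambda}{1-L+\lambda^{1/3}},&L\le1,\\[2ex]
\lambda^{2/3}+\sqrt{\lambda(1-1/L)},&1\le L\le\infty .
\end{cases}
\]
\end{definition}

We have $\lambda\le\min(1,L,\beta)$. For a triangular array, $\lambda_n\to0$ is equivalent to Lindeberg's condition.

\begin{theorem}\label{t2}
There are absolute constants $C,c>0$ with the following properties. If $v=1$, then
\[
d_H(\supp\mu,\Gamma)\le C\,\psi(\lambda,L).
\]
Conversely, for all $0<L<\infty$ and $0<\lambda\le\min(1,L)$, there is a sequence of sums with $v=1$, with this value of $L$, and with $\lambda_n\to\lambda$, for which $\liminf d_H(\supp\mu_n,\Gamma_n)\ge c\,\psi(\lambda,L)$.
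\end{theorem}

\begin{remark}
In particular, under Lindeberg's condition the supports converge to $[-2,2]$ if and only if $\limsup L_n\le1$. Thus the summands need not be small in norm. We have not tried to optimize $C$.
\end{remark}

Theorem~\ref{t2} is optimal for given $\lambda$ and $L$, but a particular sum may do better because of cancellations. Below the transition, the next theorem accounts for them. It has the form of the classical two-sided estimates in \cite{Hall}.

\begin{theorem}\label{t3}
Suppose that $v=1$ and $L\le1-\delta$, where $\delta>0$. Put
\[
\Delta_\pm=\sum E\frac{X_i^3}{1\mp X_i},\qquad
M=\Bigl|\sum EX_i^3\Bigr|+\sum EX_i^4,\qquad s=\sum\sigma_i^4 .
\]
There are constants $C_\delta,c_\delta>0$, depending only on $\delta$, such that with $r=C_\delta(s+M^2)$,
\[
(-2+\Delta_-+r,\ 2+\Delta_+-r)\subset\supp\mu\subset[-2+\Delta_-,\ 2+\Delta_+].
\]
If $M\le c_\delta$, then $c_\delta M\le d_H(\supp\mu,[-2,2])+s\le C_\delta M$.
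\end{theorem}

Our last theorem is qualitative and requires no moments. An array of probability measures $\mu_{n,i}$, $1\le i\le k_n$, is \emph{infinitesimal} if $\max_i\mu_{n,i}\{|t|>\epsilon\}\to0$ for each $\epsilon>0$. Centering constants can be included in such an array as additional point masses. For a probability measure $\nu$, let $G_\nu(z)=\int(z-t)^{-1}\nu(dt)$ and $F_\nu=1/G_\nu$.

\begin{theorem}\label{t4}
Suppose that the array is infinitesimal and that $\mu_n=\mu_{n,1}\boxplus\dots\boxplus\mu_{n,k_n}$ converges weakly to a probability measure $\nu$. Put $\Sigma_n=\bigcup_i\supp\mu_{n,i}$.

\textup{(i)} For every real $x\notin\supp\nu$, the value $F_\nu(x)$ is finite, and
\[
\dist(x,\supp\mu_n)\to0\quad\Longleftrightarrow\quad\dist(F_\nu(x),\Sigma_n)\to0 .
\]

\textup{(ii)} Let $\nu$ have compact support and put $\Theta_\nu=\R\setminus F_\nu(\R\setminus\supp\nu)$. Then
\[
d_H(\supp\mu_n,\supp\nu)\to0\quad\Longleftrightarrow\quad\sup_{t\in\Sigma_n}\dist(t,\Theta_\nu)\to0 .
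\]
\end{theorem}

\begin{example}[Rare large values]
Fix $L>0$. Take $n$ symmetric summands, each equal to $\pm L$ with total probability $n^{-2}$ and to $\pm a_n$ otherwise, where $a_n\sim n^{-1/2}$ is chosen so that $v=1$. Then $T_n\to\infty$, and Voiculescu's inequality gives only $\|S_n\|\le2+L$. Since $\lambda_n=O(n^{-1/2})$, Theorem~\ref{t2} shows that the supports converge to $[-2,2]$ if $L\le1$, and to $[-2,2]\cup\{\pm(L+1/L)\}$ if $L>1$.
\end{example}

\begin{example}[Weighted sums]
Let $X_i=\alpha_i\xi_i$, where the $\xi_i$ are free copies of a bounded centered variable $\xi$ of variance $1$, $\sum\alpha_i^2=1$, and $\max|\alpha_i|$ is small. By Theorem~\ref{t3}, both ends of the support are displaced from $\pm2$ by $E\xi^3\sum\alpha_i^3+O(\sum\alpha_i^4)$. For typical random weights, the outer half of this statement gives the rate $1/n$ of \cite{Neufeld}.
\end{example}

\begin{example}[Free Poisson]
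For the standard semicircle law, $\Theta_\nu=[-1,1]$. For the free Poisson law of rate $\alpha$, the inverse of $F_\nu$ is $w+\alpha w/(w-1)$, and $\Theta_\nu=\{0\}\cup[1-\sqrt\alpha,1+\sqrt\alpha]$. This set contains $0$ and $1$. Hence the supports converge for every Bernoulli array with $\max_ip_{n,i}\to0$ and $\sum_ip_{n,i}\to\alpha$. The case of equal probabilities was noted in \cite{Kargin}.
\end{example}

\section{Preliminary results}\label{s3}

We write $G,F$ for the transforms of $\mu$ and $G_i,F_i$ for those of $\mu_i$. Recall that $\im F_i(\zeta)\ge\im\zeta$ on the upper half-plane $\C^+$, so that $F_i'\ge1$ to the right of $\supp\mu_i$. By the Stieltjes inversion formula, an open interval is disjoint from $\supp\mu$ if $G$ continues analytically through it with real values.

The following subordination theorem goes back to Voiculescu \cite{V93} and Biane \cite{Biane}. For this form, see \cite[Theorem 2.1 and Corollary 2.2]{CG}.

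\begin{proposition}
For arbitrary probability measures $\mu_1,\dots,\mu_k$ there are analytic maps $\omega_i:\C^+\to\C^+$ such that $\im\omega_i(z)\ge\im z$ and
\begin{equation}\label{sub}
F_i(\omega_i(z))=F(z),\qquad z=F(z)+\sum_i\bigl(\omega_i(z)-F(z)\bigr).
\end{equation}
\end{proposition}

Call a point $z$ \emph{regular} if $z\in\C^+$, or if $z\in\R\setminus\supp\mu$ and $G(z)\ne0$. For two measures the next lemma is in \cite{BBH}.

\begin{lemma}\label{gap}
Let $I$ be an open real interval of regular points. Each $\omega_i$ continues analytically through $I$, is real on $I$, and satisfies $\omega_i'\ge1$ there. Moreover, $\omega_i(I)\cap\supp\mu_i=\varnothing$, and \eqref{sub} holds on $I$.
\end{lemma}

\begin{proof}
We have $\im z\le\im\omega_i(z)\le\im F(z)$, and $\im F(z)\to0$ as $z$ approaches $I$. The reflection principle gives the continuation, and the first inequality gives $\omega_i'\ge1$. Near each point of $\omega_i(I)$, the function $G\circ\omega_i^{-1}$ is then an analytic continuation of $G_i$ that is real on the real axis.
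\end{proof}

The next lemma is the easy half of the known description of the edge of the support; compare \cite{AO,Lehner}.

\begin{lemma}\label{edge}
Suppose that the $\mu_i$ have compact support. Let $w>0$, and let $u_i>\max\supp\mu_i$ satisfy $F_i(u_i)\ge w$. Then $\max\supp\mu\le w+\sum_i(u_i-w)$.
\end{lemma}

\begin{proof}
Let $X_i$ act by multiplication on $L^2(\mu_i)$, and let $P_i$ be the projection onto the constants. The Cauchy--Schwarz inequality gives $|Ef|^2\le G_i(u_i)E[(u_i-X_i)|f|^2]$. Hence $wP_i\le u_i-X_i$, that is, $X_i\le(u_i-w)+w(1-P_i)$. On the free product of the Hilbert spaces $L^2(\mu_i)$, the operator $1-P_i$ acts as the projection onto the reduced words whose first letter has index $i$. These projections are mutually orthogonal, so their sum is at most $1$. Adding the inequalities proves the lemma.
\end{proof}

Now let the $X_i$ be centered with finite variances. At a regular point $z$ we write $\omega_i=\omega_i(z)$ and
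\[
w=F(z),\qquad\varphi_i=\omega_i-w,\qquad
D_i=\frac{w}{\omega_i-X_i}-1=\frac{X_i-\varphi_i}{\omega_i-X_i},\qquad a_i=E|D_i|^2 .
\]
The centered resolvents $D_i$ also appear in \cite{Lehner,BBH}. Put $\theta=\im z/\im w$ for $z\in\C^+$ and $\theta=1/F'(z)$ for real $z$, so that $\theta>0$. Let $f(a)=a/(1+a)$. This function is increasing and subadditive on $[0,\infty)$.

\begin{lemma}\label{ident}
At every regular point, $ED_i=0$ and
\begin{equation}\label{id}
z=w+\sum\varphi_i,\qquad\varphi_i=E[X_iD_i],\qquad|\varphi_i|\le\sigma_i\sqrt{a_i},\qquad\sum f(a_i)=1-\theta .
\end{equation}
\end{lemma}

\begin{proof}
The equality $ED_i=0$ and the first formula restate \eqref{sub}. Taking expectations in $(\omega_i-X_i)D_i=X_i-\varphi_i$ gives the second formula, and the third follows by Cauchy--Schwarz. For $z\in\C^+$,
\[
1+a_i=|w|^2E|\omega_i-X_i|^{-2}=\im w/\im\omega_i ,
\]
so $\im\varphi_i=-f(a_i)\im w$. The last formula is therefore the imaginary part of the first. It extends to real $z$ by continuity.
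\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

Both bounds come from Lemma~\ref{edge} with suitable $u_i$. It suffices to treat the right end of the support, and we may discard summands equal to zero.

\begin{proof}[Proof of \textup{(i)}]
Let $Y\le1$ be centered with variance $a>0$, and let $Y_*$ be the centered variable with values $1$ and $-a$, which also has variance $a$. As in Bennett's classical argument \cite{Bennett}, $Y_*$ is extremal. Indeed, let $R(y)=(1-y)(y+a)^2$ and $u>1$. The function $(R(y)-R(u))/(u-y)$ is a quadratic polynomial in $y$, and $R(Y_*)=0$. Therefore
\[
0\le E\frac{R(Y)}{u-Y}=R(u)\bigl(G_Y(u)-G_{Y_*}(u)\bigr).
\]
Since $R(u)<0$, we get $F_Y(u)\ge F_{Y_*}(u)=u-a/(u-1+a)$.

The last function increases from $0$ to $\infty$ on $(1,\infty)$. Given $w>0$, choose $u$ with $F_{Y_*}(u)=w$. Then $\phi=u-w=a/(w+\phi-1+a)$ lies in $(0,1)$, and solving for $a$ gives
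\[
a=\frac{w\phi}{1-\phi}-\phi>w\phi+w\phi^2-\phi\ge w\phi-\frac1{4w}.
\]
Thus $u-w<a/w+1/(4w^2)$. After rescaling, this shows that for every $w>0$ there are $u_i>\|X_i\|$ with
\[
F_i(u_i)\ge w,\qquad u_i-w<\frac{\sigma_i^2}{w}+\frac{\|X_i\|^3}{4w^2}.
\]
Lemma~\ref{edge} with $w=\sqrt v$ proves the bound.

For sharpness, take $k$ free copies of $Y_*$ with $a=1/2$. Then $v=k/2$ and $T/v=2$. Let $x>\max\supp\mu$. By Lemma~\ref{gap}, all $\omega_i(x)$ exceed $1$, and they coincide because $F_{Y_*}$ is injective on $(1,\infty)$. Write their common value as $1/2+y$. Then $\varphi_i=1/(2y)$ and
\[
x=\frac12+y+\frac{k-1}{2y}\ge\frac12+\sqrt{2(k-1)}=2\sqrt v+\frac{T}{4v}-o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
For $w>L$ take $u_i=w^2G_i(w)$. Then
\[
u_i-w=E\frac{X_i^2}{w-X_i}=\frac{\sigma_i^2}{w}+E\frac{X_i^3}{w(w-X_i)},
\]
and this is nonnegative. Since $F_i'\ge1$, we have $F_i(u_i)\ge F_i(w)+w^2/F_i(w)-w\ge w$. Lemma~\ref{edge} gives
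\begin{equation}\label{signed}
\max\supp\mu\le w+\frac vw+\sum E\frac{X_i^3}{w(w-X_i)},\qquad w>L,
\end{equation}
which implies the bound.

For sharpness, put $p=\beta/L\le v$. Take $n$ centered summands with values $L$ and $-p/(nL)$, and $n$ centered summands with values $\pm\sqrt{(v-p)/n}$. The total variance is $v$, the largest norm is $L$ for large $n$, and $\beta_n\to\beta$. The second free cumulant of the sum is $v$, and the $j$th tends to $pL^{j-2}$ for $j\ge3$. Hence the distributions converge to a compactly supported law $\nu$ for which the inverse of $F_\nu$ near infinity is
\[
H(w)=w+\frac{v-p}{w}+\frac p{w-L}=w+\frac vw+\frac\beta{w(w-L)} .
\]
By analytic continuation, $H(F_\nu(x))=x$ for all $x>\max\supp\nu$. On this half-line $F_\nu$ cannot take the value $L$, which is a pole of $H$, and so $F_\nu>L$. It follows that $\max\supp\nu\ge\min_{w>L}H(w)$. Weak convergence gives $\liminf\max\supp\mu_n\ge\max\supp\nu$, and the upper bound already proved gives the matching estimate.
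\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

The argument has two main steps.

(1) We split each $a_i$ into the contributions of the small and the large values of $X_i$. The small values contribute $|w|^{-2}+O(\lambda)$ in total. By the last identity in \eqref{id}, the large values then contribute at most about $1-|w|^{-2}$, which is enough to show that $z$ is close to $J(\omega_i)$.

(2) On the support of $\mu$ we have $\theta\to0$, so the large values must contribute about that much. Away from $[-2,2]$, this forces some $\omega_i$ to be close to $\supp\mu_i$. In a gap of the support, on the other hand, Lemma~\ref{gap} keeps $\omega_i$ away from $\supp\mu_i$.

Throughout this section $v=1$. We begin with a rough estimate, which disposes of the case in which $\lambda$ is not small.

\begin{lemma}\label{rough}
We have $d_H(\supp\mu,\Sigma)\le4$. Consequently, $d_H(\supp\mu,\Gamma)\le7$.
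\end{lemma}

\begin{proof}
Let $Y$ be centered with variance $\tau^2\le1$, and let $\zeta\in\C$ be at distance at least $3$ from its support. The support meets $[-1,1]$, so $|\zeta|\ge2$, and
\[
|\zeta G_Y(\zeta)-1|=|\zeta|^{-1}\bigl|E[Y^2/(\zeta-Y)]\bigr|\le1/6 .
\]
Hence $1<|F_Y(\zeta)|<\infty$ and
\begin{equation}\label{far}
a_Y(\zeta):=|F_Y(\zeta)|^2\Var\frac1{\zeta-Y}\le\Bigl|\frac{F_Y(\zeta)}\zeta\Bigr|^2E\Bigl|\frac Y{\zeta-Y}\Bigr|^2\le\frac{\tau^2}4 .
\end{equation}
At a regular point, $a_i=a_{X_i}(\omega_i)$ and $1-\theta=f(a_S(z))$. Thus \eqref{id} and the subadditivity of $f$ give
\[
|\omega_i-z|^2=\Bigl|\sum_{j\ne i}\varphi_j\Bigr|^2\le\sum_ja_j\le a_S(z).
\]

Suppose that $\dist(t,\supp\mu)>4$. By \eqref{far} for $S$, every $y\in[t-1,t+1]$ is regular and $|\omega_i(y)-y|\le1/2$. So $\omega_i$ takes the value $t$, and $t\notin\supp\mu_i$ by Lemma~\ref{gap}.

Suppose next that $\dist(x,\Sigma)>4$, and let $z=x+\ii\eta$. If all $\omega_i$ are at distance at least $3$ from $\Sigma$, then \eqref{far} gives $\sum a_i\le1/4$. In that case $|\omega_i-z|\le1/2$, and these distances in fact exceed $7/2$. The premise holds for $\eta\ge3$, so by continuity it holds for all $\eta>0$. Therefore $\theta\ge3/4$, $|w|>1$ and $|\im G(z)|\le4\eta/3$. It follows that $\mu$ gives no mass to the open set of such $x$.

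The last claim holds because $d_H(\Sigma,\Gamma)\le3$.
\end{proof}

Since $\psi(\lambda,L)\ge\lambda/2$, in proving the upper bound we may assume that $\lambda\le\lambda_0$, where $\lambda_0$ is a small absolute constant that is decreased finitely many times below. The constants $C,c$ and those implied by $O(\cdot)$ are absolute and do not depend on $\lambda_0$.

Let $\lambda_i=E[X_i^2\min(1,|X_i|)]\le\sigma_i^2$. Restricting this expectation to $|X_i|>\sigma_i/2$ shows that $\sigma_i^3\le3\lambda_i$. In particular, we may assume that $\sigma_i\le1/100$. Let $N_i$ be the event $\{|X_i|\le1/10\}$. Then $E[X_i^2;N_i^c]\le10\lambda_i$ and $E[|X_i|^3;N_i]\le\lambda_i$.

\begin{lemma}\label{apriori}
Every real point outside $\supp\mu$ is regular. At each regular point, $a_j<1$ for all but at most one index $j$, and
\[
\tfrac12\le|w|\le2|z|+2,\qquad a_i\le4|w|^2,\qquad|\varphi_i|\le2\sigma_i|w|\quad\text{for all }i.
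\]
\end{lemma}

\begin{proof}
Let $a_m$ be the largest of the $a_i$ and put $A=\sum_{j\ne m}a_j$. From $\sum f(a_i)<1$ we get $a_j<1$ for $j\ne m$, and hence $A<2$. By subadditivity we also get $f(A)+f(a_m)<1$, that is, $a_mA<1$.

For $j\ne m$ we have $|\varphi_j|\le\sigma_j\le1/100$. Hence $|\omega_j-X_j|\le|w|+0.11$ on $N_j$, and
\[
E[|X_j-\varphi_j|^2;N_j]\ge\sigma_j^2-4E[X_j^2;N_j^c]\ge\sigma_j^2-40\lambda_j .
\]
Summing over $j\ne m$, we obtain $A\ge0.9\,(|w|+0.11)^{-2}$. Now $A<2$ gives $|w|\ge1/2$, and $a_m<1/A$ gives $a_m\le4|w|^2$. The bound on $\varphi_i$ follows from \eqref{id}.

Finally, $|z-\omega_m|\le\sqrt A<\sqrt2$ and $|\omega_m|\ge0.98|w|$, so $|w|\le2|z|+2$. This bound on $\C^+$ shows that $G$ has no real zeros outside the support.
\end{proof}

At a regular point, define
\[
b_i=E[|D_i|^2;N_i^c],\qquad B=\sum b_i,\qquad d_i=\dist(\omega_i,\supp\mu_i),\qquad q=(1-|w|^{-2})_+ .
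\]

\begin{lemma}\label{key}
At every regular point,
\begin{gather}
\varphi_i=\sigma_i^2/w+O\bigl(\lambda_i+\sqrt{\lambda_ib_i}\bigr),\qquad z=J(w)+O\bigl(\lambda+\sqrt{\lambda B}\bigr),\label{phi}\\
b_i\le C\lambda_i(1+d_i^{-2}),\label{b}\\
\sum\min(b_i,1)\le C(q+\lambda),\qquad q\le\theta+B+C\lambda,\label{q}\\
|w|\ge1-C\lambda,\qquad|\omega_i|\ge1-C\lambda^{1/3}.\label{low}
\end{gather}
\end{lemma}

\begin{proof}
Put $U_i=(X_i-\varphi_i)/w$, so that $D_i=U_i/(1-U_i)$. By Lemma~\ref{apriori}, $|U_i|\le2V_i$, where $V_i=|X_i|+\sigma_i$. On $N_i$ we have $|U_i|\le1/4$, and so $D_i=U_i+O(V_i^2)$. Both $E[V_i^3;N_i]$ and $E[V_i^2;N_i^c]$ are $O(\lambda_i)$. Hence
\[
E[X_iD_i;N_i]=E[X_iU_i]+O(\lambda_i)=\sigma_i^2/w+O(\lambda_i).
\]
Also $|E[X_iD_i;N_i^c]|\le\sqrt{10\lambda_ib_i}$. This proves the first part of \eqref{phi}, and the second follows by summation and Cauchy--Schwarz.

Next, $|\varphi_i|\le|w|/50\le|\omega_i|\le|\omega_i-X_i|+|X_i|$. Thus $|D_i|\le1+2|X_i|/d_i$, which gives \eqref{b}.

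Since $b_i\le4|w|^2$, estimate \eqref{phi} implies $|\varphi_i/w|^2=O(\lambda_i)$. Therefore
\[
a_i':=a_i-b_i=E|U_i|^2+O(\lambda_i)=\sigma_i^2|w|^{-2}+O(\lambda_i).
\]
In particular, $a_i'=O(\sigma_i^2)$ and $f(a_i')=\sigma_i^2|w|^{-2}+O(\lambda_i)$. Substituting this in the last identity of \eqref{id}, we find
\[
1-|w|^{-2}=\theta+\sum_i\frac{b_i}{(1+a_i')(1+a_i'+b_i)}+O(\lambda).
\]
The $i$th term of the sum lies between $c\min(b_i,1)$ and $b_i$. This gives \eqref{q} and the first part of \eqref{low}. The second part follows from $|\omega_i|\ge(1-2\sigma_i)|w|$.
\end{proof}

The error in locating a point $x$ of the support will be measured by
\[
\varepsilon(x)=\sqrt{\lambda\kappa(x)},\qquad\text{where }\ \kappa(x)=\lambda^{1/3}+\min\bigl(1,\sqrt{(|x|-2)_+}\bigr).
\]
Note that $\lambda^{2/3}\le\varepsilon\le\kappa^2$, $\kappa\le2$, and $|\kappa(x)-\kappa(y)|\le|x-y|^{1/2}$.

\begin{lemma}\label{approx}
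Let $z=x+\ii\eta$ be regular, with $0\le\eta\le\lambda$. Then:

\textup{(a)} $q\le C\kappa(x)$;

\textup{(b)} if $|w|\le10$, then $x=J(w)+O(\varepsilon(x))$;

\textup{(c)} if $b_j\le400$ for all $j\ne i$, then $x=J(\omega_i)+O(\varepsilon(x))$.
\end{lemma}

\begin{proof}
If $|w|\le10$, then all $b_j\le400$. So $B\le C(q+\lambda)$ by \eqref{q}, and \eqref{phi} gives
\begin{equation}\label{Jw}
x=J(w)+O\bigl(\lambda+\sqrt{\lambda q}\bigr).
\end{equation}
Claim (a) is trivial if $|x|\ge3$ or $|w|\le1$. Otherwise $1<|w|\le10$ by Lemma~\ref{apriori}. The identity $|J(w)-2|+|J(w)+2|=2J(|w|)$ and \eqref{Jw} then yield
\[
\frac{q^2}4\le\frac{(|w|-1)^2}{|w|}=J(|w|)-2\le(|x|-2)_++C\bigl(\lambda+\sqrt{\lambda q}\bigr).
\]
This implies (a), and then (b) follows from \eqref{Jw}.

Under the assumption of (c), $\sum_{j\ne i}b_j\le C\kappa(x)$ by \eqref{q} and (a). As $\sigma_i^2=O(\lambda^{2/3})$, estimate \eqref{phi} gives
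\[
z-\omega_i=\sum_{j\ne i}\varphi_j=\frac1w+O(\varepsilon(x)).
\]
Finally, $b_i|w|^{-4}\le C\min(b_i,1)\le C\kappa(x)$, and so
\[
\frac1w-\frac1{\omega_i}=\frac{\varphi_i}{w\omega_i}=O\bigl(\sigma_i^2+\sqrt{\lambda b_i}\,|w|^{-2}\bigr)=O(\varepsilon(x)).\qedhere
\]
\end{proof}

\begin{lemma}\label{outer}
If $x\in\supp\mu$, then $\dist(x,\Gamma)\le C\varepsilon(x)$.
\end{lemma}

\begin{proof}
Since $|G|\le2$ on $\C^+$, the measure $\mu$ has a bounded density. By Fatou's theorem, $|\im G(x+\ii\eta)|$ has a positive limit as $\eta\downarrow0$ for $\mu$-almost every $x$. Such points are dense in the support, so it suffices to treat them. At such a point $\theta\le4\eta/|\im G|\to0$. Fix $\eta\in(0,\lambda]$ with $\theta\le\lambda$, and write $\kappa,\varepsilon$ for $\kappa(x),\varepsilon(x)$.

Let $K\ge1$ be a large absolute constant. If $|x|\le2+K\lambda^{2/3}$, there is nothing to prove. Suppose that $\xi=|x|-2>K\lambda^{2/3}$. Then $\kappa\le2\sqrt\xi$ and $\varepsilon\le\sqrt2K^{-3/4}\xi$.

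We claim that $q\ge c\kappa$. This is clear if $|w|>10$. If $|w|\le10$ and $K$ is large enough, Lemma~\ref{approx}(b) gives
\[
(|w|-1)^2/|w|\ge|J(w)|-2\ge\xi/2 .
\]
By \eqref{low}, this is impossible when $|w|\le1$. Hence $|w|-1\ge\sqrt{\xi/2}$, and the claim follows.

Since $\kappa\ge\lambda^{1/3}$, it now follows from \eqref{q} that $B\ge c\kappa$. We choose an index $i$ as follows. If some $b_i>1$, we take this index, which is unique by Lemma~\ref{apriori}. Otherwise we take an index with the smallest $d_i$. In both cases $b_j\le1$ for $j\ne i$, and \eqref{b} gives $d_i\le C\sqrt{\lambda/\kappa}$. So there is $t\in\supp\mu_i$ with
\[
|\omega_i-t|\le C\sqrt{\lambda/\kappa}\le C\lambda^{1/3}.
\]
As $t$ is real and $\omega_i=w(1+O(\lambda^{1/3}))$, we have $t\omega_i=|w|^2(1+O(\lambda^{1/3}))$. By Lemma~\ref{approx}(a) and \eqref{low},
\[
|J(\omega_i)-J(t)|=|\omega_i-t|\,\Bigl|1-\frac1{t\omega_i}\Bigr|\le C\sqrt{\lambda/\kappa}\,(q+\lambda^{1/3})\le C\varepsilon .
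\]
Lemma~\ref{approx}(c) now gives $|x-J(t)|\le C\varepsilon$. If $|t|>1$, then $J(t)\in\Gamma$. Otherwise $1-C\lambda^{1/3}\le|t|\le1$ by \eqref{low}, and $J(t)$ is within $C\lambda^{2/3}$ of $\pm2$.
\end{proof}

\begin{lemma}\label{inner}
If $x\in\Gamma$, then $\dist(x,\supp\mu)\le C\varepsilon(x)$.
\end{lemma}

\begin{proof}
At a point $y\in[-2,2]\setminus\supp\mu$, the number $w$ is real and $|w|\le6$. Since $|J(w)|\ge2$, Lemma~\ref{approx}(b) gives $|y|\ge2-C\lambda^{2/3}$. Thus
\begin{equation}\label{bulk}
(-2+C\lambda^{2/3},\,2-C\lambda^{2/3})\subset\supp\mu ,
\end{equation}
which settles the case $|x|\le2$.

Now let $x=J(t)$ with $t\in\supp\mu_i$ and $|t|>1$. Put $r=K\varepsilon(x)$, where $K$ is a large absolute constant. We may assume that $\lambda_0$ is so small that $r\le1$. Suppose that $\dist(x,\supp\mu)>2r$, and consider the points $y\in[x-r,x+r]$. By Lemma~\ref{gap}, at such a point $d_j\ge r$ for all $j$.

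We check that all $b_j\le400$ at $y$. If $|y|\le4$, this follows from Lemma~\ref{apriori}. If $|y|>4$, then $|x|>3$ and $r\ge K\sqrt\lambda$, so it follows from \eqref{b} for large $K$.

Moreover, $\kappa(y)\le\kappa(x)+\sqrt r\le(1+\sqrt K)\kappa(x)$. Hence, for large $K$, Lemma~\ref{approx}(c) gives
\[
|J(\omega_i(y))-y|\le CK^{1/4}\varepsilon(x)<r .
\]
By the intermediate value theorem, $J(\omega_i(y))=x$ for some such $y$. Then $\omega_i(y)$ equals $t$ or $1/t$. The first case contradicts Lemma~\ref{gap}. In the second case, \eqref{low} gives $|t|\le1+C\lambda^{1/3}$, so $|x|\le2+C\lambda^{2/3}$. By \eqref{bulk}, $\dist(x,\supp\mu)\le C\lambda^{2/3}$, which is again a contradiction for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $\varepsilon_L=\lambda^{2/3}+\sqrt{\lambda(1-1/L)_+}$. For $y\in\Gamma$ we have $\kappa(y)\le\lambda^{1/3}+2(1-1/L)_+$, so $\varepsilon(y)\le C\varepsilon_L$. Let $x\in\supp\mu$, and let $y\in\Gamma$ be a nearest point, at distance $\rho$. Lemma~\ref{outer} gives
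\[
\rho^2\le C\lambda\bigl(\kappa(y)+\sqrt\rho\bigr),
\]
whence $\rho\le C\varepsilon_L$. Together with Lemma~\ref{inner}, this proves that $d_H(\supp\mu,\Gamma)\le C\varepsilon_L$. This is the required bound when $L\ge1-K\lambda^{1/3}$, for any fixed absolute constant $K$.

Suppose that $L<1-K\lambda^{1/3}$. Then $\beta=\lambda$, $\Gamma=[-2,2]$, and Theorem~\ref{t1}(ii) gives $\|S\|\le2+\lambda/(1-L)$. Let $x\in[-2,2]\setminus\supp\mu$. If $K$ is large, \eqref{low} gives $d_i\ge(1-L)/2$ for all $i$, so $B\le C\lambda/(1-L)^2$ by \eqref{b}. Since $w$ is real, \eqref{phi} implies $|x|\ge2-C\lambda/(1-L)$. The upper bound is proved.

For the converse, use the sums constructed in the proof of Theorem~\ref{t1}(ii), with $v=1$ and $p=\lambda/\min(1,L)$. Then $\lambda_n\to\lambda$, and $\max\Gamma_n=J(\max(1,L))$ for large $n$. It suffices to show that $H(w)-J(\max(1,L))\ge\psi/4$ for all $w>L$.

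If $L\le1$, this difference is
\[
\frac{(w-1)^2}w+\frac\lambda{w(w-L)} .
\]
The second term is at least $\psi/2$ when $|w-1|\le\lambda^{1/3}$. Otherwise the first term is at least $\lambda^{2/3}/2\ge\psi/2$.

If $L>1$ and $w=L+h$, the difference is at least $h(1-1/w)+\lambda L/(wh)$. For $h\ge1$ this is at least $1/2\ge\psi/4$. For $h\le1$ it is at least
\[
h\max\Bigl(1-\frac1L,\frac h2\Bigr)+\frac\lambda{2h}\ge\frac12\max\Bigl(\sqrt{\lambda(1-1/L)},\ \lambda^{2/3}\Bigr)\ge\frac\psi4 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s6}

In this section the constants may depend on $\delta$. The outer inclusion is \eqref{signed} with $w=1$, applied to $S$ and to $-S$. Since $|\Delta_\pm|\le1/\delta$, the inner interval is empty if $M$ is bounded below and $C_\delta$ is large. So we may assume that $M$ is small. Then $\lambda=\beta\le\sqrt M$ is small as well, and Lemmas~\ref{apriori} and~\ref{key} apply.

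Write $m_j=\sum EX_i^j$. We have
\[
\Delta_\pm=m_3\pm\sum E\frac{X_i^4}{1\mp X_i}.
\]
Hence $|\Delta_\pm|\le M/\delta\le1$, $\Delta_+-\Delta_-\ge2m_4$ and $|m_3|\le|\Delta_+|+m_4/\delta$. It follows that
\begin{equation}\label{DM}
cM\le\max(|\Delta_+|,|\Delta_-|)\le CM .
\end{equation}

Let $x\in[-3,3]\setminus\supp\mu$, and suppose first that $w=F(x)>0$. By Lemma~\ref{apriori} and \eqref{low}, the numbers $w$ and $\omega_i$ lie in $[1-\delta/2,9]$. Then $d_i\ge\delta/2$, and \eqref{phi} and \eqref{b} give $\varphi_i=O(\sigma_i^2)$. Consequently, $D_i=X_i/(w-X_i)+O(\sigma_i^2)$. Multiply $(\omega_i-X_i)D_i=X_i-\varphi_i$ by $X_i$ and take expectations. This gives
\[
w\varphi_i=\sigma_i^2+E[X_i^2D_i]-\varphi_i^2=\sigma_i^2+E\frac{X_i^3}{w-X_i}+O(\sigma_i^4).
\]
Summing over $i$, we obtain
\[
x=J(w)+\Phi(w)+O(s),\qquad\text{where }\ \Phi(w)=\frac1{w^2}\Bigl(m_3+\sum E\frac{X_i^4}{w-X_i}\Bigr).
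\]
Here $\Phi(1)=\Delta_+$, and $|\Phi'|\le CM$ on $[1-\delta/2,9]$. Therefore
\[
x\ge2+\Delta_++\frac{(w-1)^2}9-CM|w-1|-Cs\ge2+\Delta_+-C(s+M^2).
\]
In the same way, $w<0$ implies $x\le-2+\Delta_-+C(s+M^2)$. This proves the inner inclusion.

The two inclusions show that $d_H(\supp\mu,[-2,2])$ differs from $\max(|\Delta_+|,|\Delta_-|)$ by at most $C(s+M^2)$. The last assertion follows from \eqref{DM} and $s\le M$. \qed

\section{Proof of Theorem \ref{t4}}\label{s7}

We write $F_n$, $F_{n,i}$ and $\omega_{n,i}$ for the functions attached to the $n$th row.

The limit $\nu$ is freely infinitely divisible \cite{BP}. Hence, by \cite{BV93}, there is an analytic function $\phi$ on $\C^+$ such that $F_\nu(z)+\phi(F_\nu(z))=z$ on $\C^+$, and $\phi(w)/w\to0$ as $w\to\infty$ nontangentially. If $G_\nu(x)=0$ at a real point $x\notin\supp\nu$, then $F_\nu(x+\ii\eta)\to\infty$ nontangentially as $\eta\downarrow0$, which contradicts this identity. So $F_\nu$ is finite outside $\supp\nu$. It is also nonzero there.

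Infinitesimality implies that $G_{\mu_{n,i}}(\zeta)-1/\zeta\to0$, uniformly in $i$ and in $\zeta$ at a distance from $\Sigma_n\cup\{0\}$ that is bounded below. Applying this at $\zeta=\omega_{n,i}(z)$ and using \eqref{sub}, we see that
\begin{equation}\label{omega}
\omega_{n,i}\to F_\nu\quad\text{locally uniformly on }\C^+\text{, uniformly in }i.
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Put $u=F_\nu(x)$. It suffices to show that if one of the two distances is bounded below along a subsequence, then the other is bounded below along a further subsequence.

Suppose that $\dist(x,\supp\mu_n)$ is bounded below. Then $F_n\to F_\nu$ uniformly on a small disc $V$ centered at $x$. By Lemma~\ref{gap}, the $\omega_{n,i}$ extend to $V$, and $|\im\omega_{n,i}|\le|\im F_n|$ is uniformly bounded there. Together with \eqref{omega}, this shows that they are locally bounded on $V$. By Vitali's theorem,
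\begin{equation}\label{omegax}
\max_i|\omega_{n,i}(x)-u|\to0 .
\end{equation}
Since $\omega_{n,i}'\ge1$, all the intervals $\omega_{n,i}(V\cap\R)$ contain a fixed neighborhood of $u$ for large $n$. By Lemma~\ref{gap}, this neighborhood is disjoint from $\Sigma_n$.

Conversely, suppose that the disc $D(u,4r)$ is disjoint from $\Sigma_n\cup\{0\}$. Then $F_{n,i}(\zeta)\to\zeta$ on $D(u,3r)$, uniformly in $\zeta$ and $i$. For large $n$, therefore, $F_{n,i}$ is injective on $D(u,2r)$ and has an inverse defined on $W=D(u,r)$. Put
\[
h_n(w)=\sum_i\bigl(w-F_{n,i}^{-1}(w)\bigr),\qquad H_n(w)=w-h_n(w).
\]
The function $h_n$ is real on $W\cap\R$, and $\im h_n\ge0$ on $W\cap\C^+$. Choose a disc $V$ centered at $x$ on which $F_\nu$ is analytic, with values in $D(u,r/10)$. By \eqref{sub} and \eqref{omega}, on each compact subset of $V\cap\C^+$ we have, for large $n$,
\begin{equation}\label{inverse}
H_n(F_n(z))=z .
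\end{equation}

We claim that the $h_n$ are locally bounded on $W$. Write $h_n(u+r\zeta)=\sum_jc_{n,j}\zeta^j$. The coefficients are real, and we use the standard bound $|c_{n,j}|\le jc_{n,1}$ for $j\ge1$. It follows from the formula for the Fourier sine coefficients of the nonnegative function $\im h_n$ on upper half-circles, together with $|\sin j\vartheta|\le j\sin\vartheta$. For $|\zeta|\le1/10$ and $\im\zeta>0$, we get
\[
\im h_n(u+r\zeta)\ge c_{n,1}\im\zeta\,\Bigl(1-\sum_{j\ge2}j^210^{1-j}\Bigr)\ge\tfrac13c_{n,1}\im\zeta .
\]
Fix $z_0\in V\cap\C^+$. The points $F_n(z_0)$ converge to a point of $D(u,r/10)\cap\C^+$, and $h_n$ is bounded along them by \eqref{inverse}. This bounds first $c_{n,1}$ and then $c_{n,0}$, which proves the claim.

Along a subsequence, then, $H_n\to H$ locally uniformly on $W$. By \eqref{inverse}, $H(F_\nu(z))=z$ on $V$, so $H(u)=x$ and $H'(u)\ne0$. By Rouch\'e's theorem, there are discs $W'\subset W$ and $V'\subset V$, centered at $u$ and $x$, such that $F_\nu(V')\subset W'$ and, for large $n$, $H_n$ is injective on $W'$ with $H_n(W')\supset V'$. The inverse of $H_n$ on $V'$ has no zeros and is real on $V'\cap\R$. By \eqref{inverse}, it agrees with $F_n$ on an open subset of $V'\cap\C^+$, and hence on all of $V'\cap\C^+$. Thus $G_{\mu_n}$ continues analytically through $V'\cap\R$ with real values, and $V'\cap\supp\mu_n=\varnothing$.
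\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
The set $\Theta_\nu$ is compact, because $F_\nu$ is an open map on $\R\setminus\supp\nu$ and tends to $\pm\infty$ at $\pm\infty$. Call $x$ a limit point of a sequence of sets if its distance to them tends to zero along a subsequence.

By weak convergence, the left-hand condition in (ii) means that the sets $\supp\mu_n$ are eventually uniformly bounded and have no limit point outside $\supp\nu$. The right-hand condition means that the sets $\Sigma_n$ are eventually uniformly bounded and have no limit point outside $\Theta_\nu$. The conditions on limit points are equivalent by (i), applied to subsequences. Assume that they hold. Then \eqref{omegax} holds for every $x>\max\supp\nu$, and it remains to compare the two boundedness conditions. By symmetry, we consider only bounds from above.

If $\max\supp\mu_n\le R$ for large $n$, fix $x>R$. By Lemma~\ref{gap}, the half-line $\omega_{n,i}([x,\infty))=[\omega_{n,i}(x),\infty)$ is disjoint from $\supp\mu_{n,i}$. So $\Sigma_n$ is eventually bounded above, by \eqref{omegax}.

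If $\Sigma_n\subset[-R,R]$ for large $n$, fix $x>\max\supp\nu$ with $F_\nu(x)>R$. For large $n$ we may apply Lemma~\ref{edge} with $w=F_n(x)$ and $u_i=\omega_{n,i}(x)>R$. In view of \eqref{sub}, it gives $\max\supp\mu_n\le x$.
\end{proof}

\end{document}
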